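\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{typearea}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\bmp}{\mathrm{BM}_+(\sX)}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\deq}{\overset{\mathcal{D}}{=}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\E}{{\bf E}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
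\newtheorem{corollary}{Corollary}

\begin{document}
\title{Infinite divisibility forces branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Stability of point processes is defined through a randomised scaling
  that distributes over superposition, and such scalings are known to be
  the Markov branching systems. We show that distributivity need not be
  assumed. A Markov semigroup on configurations or on measures,
  continuous at time zero, maps infinitely divisible laws to infinitely
  divisible laws if and only if it is a branching process with
  infinitely divisible immigration. No assumption on moments, locality
  or generators is made. The proof rests on a gap theorem for a single
  Markov kernel: if it preserves infinite divisibility, then either it
  is exactly branching with immigration, or its response to the input is
  bounded by a universal constant. Preservation of infinite divisibility
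  also singles out superposition among all randomised sums. On a closed
  convex cone in $\R^d$ it characterises, among Feller semigroups, the
  affine processes with infinitely divisible transition laws, and on
  $\R^d$ itself the Ornstein--Uhlenbeck processes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Stable laws owe their place in probability to limit theorems: they are
what remains of a normalised sum of many independent copies of a random
element. Their definition involves two operations, a sum and a scaling
$\bullet$, and reads
\begin{equation}\label{eq:stable}
  t^{1/\alpha}\bullet\xi'+(1-t)^{1/\alpha}\bullet\xi''\deq\xi,
  \qquad 0<t<1,
\end{equation}
with $\xi',\xi''$ independent copies of $\xi$. For random vectors the
scaling is multiplication by a number or by a matrix~\cite{Sharpe}.
Counts cannot be multiplied in this way, so a random operation is used
instead. Steutel and van Harn~\cite{SvH} chose binomial thinning, which
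was later replaced by a subcritical branching process in~\cite{HSV} and
carried over to point processes in~\cite{DMZ}. Zanella and
Zuyev~\cite{ZZ} asked how general the scaling of point processes can be.
An associative operation that acts on each realisation separately is a
Markov semigroup run for time $-\log t$. They proved that the semigroups
which distribute over superposition are the branching particle systems.

Distributivity is a strong assumption. It is an exact identity, and it
says that the particles do not interact. One might hope for a wider
theory in which they compete, coalesce or react, and there is a much
weaker requirement that is natural for such a theory. The limits of
superpositions of uniformly small independent point processes are the
infinitely divisible ones~\cite[Ch.~6]{Kal}, and a change of scale should
turn one limit law into another. This leads to the following question.
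\begin{center}
  \emph{Which Markov operations preserve infinite divisibility?}
\end{center}
The requirement is purely qualitative. It imposes no identity, and it
involves only the law of the output, not its joint law with the input.
Branching with infinitely divisible immigration clearly satisfies it.

We prove that no other scaling does. Let $(P_t)$ be any Markov semigroup
on configurations or on Radon measures which is weakly continuous at
$t=0$. If it preserves infinite divisibility, then
\begin{displaymath}
  P_t(s)=\eta_t*Q_t(s),\qquad Q_t(s+s')=Q_t(s)*Q_t(s'),
\end{displaymath}
where $\eta_t$ is the law of the immigrants (Theorem~\ref{th:scaling}).
Moreover, an interacting dynamics destroys the infinite divisibility of
some Poisson cluster process at every sufficiently small time. The other
operation in~\eqref{eq:stable} is equally rigid: superposition is the
only randomised sum that preserves infinite divisibility
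(Corollary~\ref{cor:sum}). For a single kernel there are further
preservers, but a gap separates them from the branching ones. Either a
tilted mean of the output differs by at most $4$ from its value for the
empty input, or the kernel is exactly branching with immigration
(Theorem~\ref{th:kernel}). The same principle holds for random vectors,
where it characterises Ornstein--Uhlenbeck and affine processes
(Theorem~\ref{th:cone}).

Earlier characterisations of these classes of processes, such as those
in~\cite{KW,Li,DFS,DL,ZZ}, start from a convolution identity for the
transition laws or from an equivalent form of their transforms. Here that
identity is the conclusion. Anderson, Schnoerr and Yuan~\cite{ASY}
describe the reaction networks along which a given Poisson law remains
Poisson, and Wolpert and Brown~\cite{WB} study stationary reversible
chains that are infinitely divisible as processes. Both concern a single
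initial law, which is not enough to force branching
(Example~\ref{ex:reversed}).

Our question is a linear preserver problem of the kind solved for
polynomials with restricted zeros by Borcea and Br\"and\'en~\cite{BB}.
Its closest relative is the Gleason--Kahane--\.Zelazko
theorem~\cite{Gleason,KZ}, which Mashreghi and Ransford~\cite{MR} used to
show that operators preserving outer functions are weighted composition
operators. Those arguments test the operator on exponentials with complex
coefficients. L\'evy measures are positive, so such inputs are not
available to us, and the corresponding conclusion can fail
(Example~\ref{ex:gamma}). We use instead the observation, due to Goldie
and Steutel~\cite{Goldie,Steutel}, that mixtures of exponential or
geometric laws are infinitely divisible. It supplies line segments of
admissible inputs, from which we derive a Harnack inequality. We then
perturb the input far from the origin and show that the Harnack
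inequality cannot survive unless the kernel is multiplicative or its
response is bounded.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:one}
treats integer inputs and contains the main argument.
Section~\ref{sec:pp} gives the results for point processes and random
measures, and Section~\ref{sec:vectors} those for random vectors.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random measures refresher}

Let $\sX$ be a locally compact second countable Hausdorff space, $\sM$
the space of Radon measures on $\sX$ with the vague topology, and
$\sN\subset\sM$ the set of counting measures. Write
$\langle u,\mu\rangle=\int u\,d\mu$, and let $\bmp$ be the class of
bounded non-negative measurable functions with relatively compact
support. A law $\kappa$ on $\sM$ is determined by its Laplace functional
\begin{displaymath}
  L_\kappa[u]=\int e^{-\langle u,\mu\rangle}\kappa(d\mu),\qquad u\in\bmp.
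\end{displaymath}
We measure the size of a random measure by its \emph{tilted mean}
\begin{equation}\label{eq:m}
  m_\kappa[u]=\frac{1}{L_\kappa[u]}\int\langle u,\mu\rangle
  e^{-\langle u,\mu\rangle}\kappa(d\mu)
  =-\frac{d}{d\theta}\Big|_{\theta=1}\log L_\kappa[\theta u].
\end{equation}
It is always finite. Since $ye^{-y}$ is bounded on $\R_+$, it is
continuous in $\kappa$ in total variation, and also under weak
convergence if $u$ is continuous.

By~\cite[Th.~6.1]{Kal}, a law $\kappa$ on $\sM$ is infinitely divisible if
and only if
\begin{equation}\label{eq:LK}
  -\log L_\kappa[u]=\langle u,\beta\rangle
  +\int_{\sM\setminus\{0\}}\bigl(1-e^{-\langle u,\mu\rangle}\bigr)\Lambda(d\mu)
\end{equation}
for some $\beta\in\sM$ and some measure $\Lambda$ for which the integral
is finite. The pair $(\beta,\Lambda)$ is unique. In particular, the
function $\theta\mapsto L_\kappa[\theta u]$ then has no zeros in the
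half-plane $\HH=\{\theta\in\C:\re\theta>0\}$.

\subsection{Stochastic operations}

Let $S$ be a commutative monoid with neutral element $0$. A \emph{kernel}
$P$ from $S$ to $\sM$ or to $\R^d$ assigns a probability law $P(s)$ on
that space to each $s\in S$. The image of a law $\kappa$ on $S$ is
$\kappa P=\int P(s)\,\kappa(ds)$. For a finitely supported measure
$\nu\geq0$ on $S$, we call
\begin{displaymath}
  \CP(\nu)=e^{-\nu(S)}\sum_{n\geq0}\frac{\nu^{*n}}{n!}
\end{displaymath}
an \emph{elementary compound Poisson law}. For $S=\sN$ this is a Poisson
cluster process built from finitely many fixed clusters. These laws are
countably supported, so their images are defined without any
measurability assumption.

\begin{definition}
  A kernel $Q$ is \emph{branching} if $Q(s+s')=Q(s)*Q(s')$ for all
  $s,s'\in S$. A kernel $P$ is \emph{branching with immigration} if
  $P(s)=\eta*Q(s)$ for a branching kernel $Q$ and an infinitely divisible
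  law $\eta$.
\end{definition}

A branching kernel with immigration satisfies
\begin{equation}\label{eq:B}\tag{B}
  P(s+s')*P(0)=P(s)*P(s'),\qquad s,s'\in S.
\end{equation}
The next proposition gives a converse.

\begin{proposition}\label{prop:split}
  Let $P$ be a kernel from $S$ to $\sM$ that satisfies~\eqref{eq:B} and
  maps elementary compound Poisson laws to infinitely divisible laws.
  Then $P$ is branching with immigration, and $Q$ is measurable if $P$ is.
\end{proposition}
\begin{proof}
  Put $\eta=P(0)$ and $f_s=L_{P(s)}/L_\eta$, so that
  $f_{s+s'}=f_sf_{s'}$. The law $\CP(n\delta_s)P$ has Laplace functional
  $L_\eta\exp\{-n(1-f_s)\}$. Let $(\beta_n,\Lambda_n)$ be its pair
  in~\eqref{eq:LK}. By uniqueness,
  $\Lambda_n+(n-1)\Lambda_0=n\Lambda_1$ for all $n\geq1$, whence
  $\Lambda_1\geq\Lambda_0$. Likewise $\beta_1\geq\beta_0$. Thus $1-f_s$
  has the form~\eqref{eq:LK} with $\beta=\beta_1-\beta_0$ and
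  $\Lambda=\Lambda_1-\Lambda_0$. As $1-f_s\leq1$, letting
  $u\uparrow\infty$ shows that $\beta=0$ and that the total mass
  $\|\Lambda\|$ is at most $1$. Hence $f_s$ is the Laplace functional of
  $Q(s)=\Lambda+(1-\|\Lambda\|)\delta_0$. Measurability of $Q$ follows
  from that of $s\mapsto f_s[u]$ by a monotone class argument.
\end{proof}

By a \emph{space of measures} we mean a measurable submonoid
$S\neq\{0\}$ of $\sM$ which contains $\mu\in\sM$ whenever it contains both
$s$ and $s+\mu$ for some $s$. Examples are $\sN$, $\sM$, and their
subsets of finite or of tempered measures. A law is \emph{infinitely
divisible on $S$} if it has convolution roots of all orders concentrated
on $S$.

\begin{definition}\label{def:scaling}
  Let $S$ be a space of measures or a closed convex cone in $\R^d$. A
  \emph{Markov scaling} on $S$ is a semigroup $(P_t)_{t\geq0}$ of
  measurable kernels from $S$ to $S$ such that $P_t(s)\Rightarrow\delta_s$
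  as $t\downarrow0$ for each $s\in S$. If $\xi$ has law $\kappa$, then
  $t\bullet\xi$ denotes a random element with law $\kappa P_{-\log t}$.
\end{definition}

For $S=\sN$ these are the axioms (A1), (A2) and (A4) of~\cite{ZZ}. The
omitted axiom (A3), distributivity, says that each $P_t$ is branching.

\begin{proposition}\label{prop:times}
  If a Markov scaling satisfies~\eqref{eq:B} along a sequence of positive
  times $t_n\downarrow0$, then it does so at all times.
\end{proposition}
\begin{proof}
  Integrating~\eqref{eq:B} for a kernel $P'$ gives
  $(\kappa*\kappa')P'*P'(0)=\kappa P'*\kappa'P'$. If $P$ also
  satisfies~\eqref{eq:B}, apply this to the pairs $(P(s+s'),P(0))$ and
  $(P(s),P(s'))$, which have the same convolution. It follows that $PP'$
  satisfies~\eqref{eq:B}. So~\eqref{eq:B} holds at all multiples of all
  $t_n$. By dominated convergence,
  $P_{t+h}(s)=P_t(s)P_h\Rightarrow P_t(s)$ as $h\downarrow0$, and
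  \eqref{eq:B} is preserved by weak limits.
\end{proof}

\section{Operations on integer random variables}\label{sec:one}

In this section the input is an integer $n\geq0$ and the output is a
random variable $Y_n$ with values in $[0,\infty)$. Put
$g_n(\theta)=\E e^{-\theta Y_n}$. For a power series $a(z)=\sum a_nz^n$
with non-negative coefficients write
\begin{displaymath}
  T_\theta(a)=\sum_{n\geq0}a_ng_n(\theta).
\end{displaymath}
For $\theta>0$ this is a non-increasing function of $\theta$, possibly
infinite. The relation $\preceq$ denotes the coefficientwise order. Let
$\sE$ be the set of series $\exp b$ with $b\succeq0$ and $b(0)=0$, and
let $\sE_0\subset\sE$ consist of those for which $b$ is a polynomial. Up
to normalisation, $\sE_0$ is the set of generating functions of
elementary compound Poisson laws on $\Z_+$. Our only assumption is
\begin{equation}\label{eq:Z}\tag{Z}
  T_\theta(a)\neq0\qquad\text{for all }a\in\sE_0,\ \theta\in\HH.
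\end{equation}

The argument is organised by the decay rate
\begin{displaymath}
  r(\theta)=\limsup_{n\to\infty}g_n(\theta)^{1/n}\in[0,1],\qquad\theta>0.
\end{displaymath}
The sum $T_\theta(a)$ is finite if the radius of convergence of $a$
exceeds $r(\theta)$, while $\sum v^{-n}g_n(\theta)=\infty$ if
$0<v<r(\theta)$. For $\theta_0<\theta_1$, Jensen's inequality gives
$r(\theta_1)\leq r(\theta_0)\leq r(\theta_1)^{\theta_0/\theta_1}$. Hence
$r$ is continuous and non-increasing, and it is either positive
everywhere or identically zero. Given $0<\theta_0<\theta_1$, we abbreviate
\begin{displaymath}
  \Delta(a)=\log\frac{T_{\theta_0}(a)}{T_{\theta_1}(a)},\qquad
  \ell=\log\frac{\theta_1}{\theta_0},\qquad k_p(z)=\frac1{1-pz}.
\end{displaymath}

\subsection{A Harnack inequality and a remote perturbation}

Adding an independent geometric variable to the input has a bounded
effect on the output, however large that variable is.

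\begin{lemma}\label{lem:harnack}
  Assume~\eqref{eq:Z}, and let $p>0$ satisfy $p\sup r<1$. If $a\in\sE$ and
  $T_{\theta_0}(ak_p)<\infty$, then
  \begin{equation}\label{eq:H}
    |\Delta(ak_p)-\Delta(a)|\leq2\ell.
  \end{equation}
\end{lemma}
\begin{proof}
  By truncating the exponent of $a$ and using monotone convergence, we
  may assume that $a\in\sE_0$. Then $T_\theta(ak_p)$ is finite for all
  $\theta>0$. For $c\geq0$ and $p'=cp/(1+c)$,
  \begin{displaymath}
    \frac{c+k_p}{1+c}=\frac{1-p'z}{1-pz}
    =\exp\sum_{n\geq1}\frac{p^n-p'^n}{n}z^n\in\sE.
  \end{displaymath}
  Truncate this exponent. Since $|g_n(\theta)|\leq g_n(\re\theta)$, we see
  that $cT_\theta(a)+T_\theta(ak_p)$ is a locally uniform limit on $\HH$
  of functions that have no zeros by~\eqref{eq:Z}. It is positive for
  $\theta>0$, so it has no zeros by Hurwitz's theorem. Therefore
  $h(\theta)=T_\theta(ak_p)/T_\theta(a)$ omits $(-\infty,0]$, and
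  $\sqrt h$ maps $\HH$ into $\HH$ and $(0,\infty)$ into $(0,\infty)$. The
  hyperbolic distance in $\HH$ between two positive numbers is the
  absolute value of the logarithm of their ratio. Thus~\eqref{eq:H} is
  the Schwarz--Pick lemma for $\sqrt h$.
\end{proof}

Next we construct compound Poisson inputs whose jumps are rare, and whose
effect on $T_{\theta_0}$ comes from large values of $n$.

\begin{lemma}\label{lem:remote}
  Let $0<v<r(\theta_0)<V$ and $\tau>0$. There are series $d_N$, with
  $1+d_N\in\sE$ and radius of convergence at least $V$, such that
  $T_{\theta_0}(d_N)=\tau$ and, for every $a\succeq0$,
  \begin{equation}\label{eq:remote}
    T_{\theta_0}(ad_N)\leq\tau a(V),\qquad
    \liminf_{N\to\infty}T_{\theta_0}(ad_N)\geq\tau a(v).
  \end{equation}
  If moreover $r(\theta_1)<v$ and $a(v)<\infty$, then
  $T_{\theta_1}(ad_N)\to0$.
\end{lemma}
\begin{proof}
  Let
  \begin{displaymath}
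    b_N(z)=\sum_{n=1}^Nv^{-n}z^n+\sum_{n>N}v^{-N}V^{N-n}z^n.
  \end{displaymath}
  The function $\epsilon\mapsto T_{\theta_0}(e^{\epsilon b_N}-1)$ is
  finite and continuous on $\R_+$, vanishes at $0$, and is at least
  $\epsilon T_{\theta_0}(b_N)$. Choose $\epsilon_N$ at which it equals
  $\tau$, and put $d_N=e^{\epsilon_Nb_N}-1$. Since $v<r(\theta_0)$, we
  have $T_{\theta_0}(b_N)\to\infty$, so $\epsilon_N\to0$.

  The ratios of consecutive coefficients of $b_N$ show that
  $zb_N\preceq Vb_N$ and $vb_N\preceq zb_N+z$. Also
  $d_N=\epsilon_Nb_Nq_N$, where
  $q_N=\sum_{j\geq0}(\epsilon_Nb_N)^j/(j+1)!\preceq1+d_N$. Multiplying the
  two inequalities by $\epsilon_Nq_N$ gives
  \begin{displaymath}
    zd_N\preceq Vd_N,\qquad
    vd_N\preceq(1+\epsilon_N)zd_N+\epsilon_Nz.
  \end{displaymath}
  By induction on $j$, we get $T_{\theta_0}(z^jd_N)\leq\tau V^j$ and
  $\liminf_NT_{\theta_0}(z^jd_N)\geq\tau v^j$. Summation and Fatou's lemma
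  yield~\eqref{eq:remote}. Finally,
  $d_N\preceq\epsilon_N\exp\{z/(v-z)\}$ once $\epsilon_N\leq1$. Under the
  last assumption of the lemma, $a\exp\{z/(v-z)\}$ has radius of
  convergence at least $v>r(\theta_1)$, so $T_{\theta_1}(ad_N)\to0$.
\end{proof}

\subsection{The dichotomy}

\begin{proposition}\label{prop:one}
  Assume~\eqref{eq:Z}.
  \begin{enumerate}\itemsep0pt
  \item If $r$ is not constant, then $g_n=g_0(g_1/g_0)^n$ for all $n$.
  \item If $r$ is constant, then $|\Delta(a)-\Delta(1)|\leq4\ell$ for all
    $a\in\sE_0$ and all $0<\theta_0<\theta_1$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  \textit{Non-constant rate:} Let $w$ lie strictly between $\inf r$ and
  $\sup r$, and let $\theta_0$ be the largest solution of
  $r(\theta_0)=w$. Take $\theta_1>\theta_0$, numbers
  $r(\theta_1)<v<w<V<2$ and $\tau>0$, and $k=k_p$ with $p<1/2$. Let $d_N$
  be given by Lemma~\ref{lem:remote}, and put
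  \begin{displaymath}
    h_N(\theta)=\frac{T_\theta(k)+T_\theta(kd_N)}{g_0(\theta)+T_\theta(d_N)}.
  \end{displaymath}
  Lemma~\ref{lem:harnack} with $a=1+d_N$ says that
  $|\log h_N(\theta_0)-\log h_N(\theta_1)|\leq2\ell$. At $\theta_1$ the
  perturbation disappears in the limit, that is,
  $h_N(\theta_1)\to T_{\theta_1}(k)/g_0(\theta_1)$. At $\theta_0$, by
  \eqref{eq:remote} and $T_{\theta_0}(k)\leq2$, all limit points of
  $h_N(\theta_0)$ lie between $\tau k(v)/(1+\tau)$ and $k(V)+2/\tau$.
  Letting $\tau\to\infty$ and then $v,V\to w$, we obtain
  \begin{displaymath}
    \Bigl|\log k(w)-\log\frac{T_{\theta_1}(k)}{g_0(\theta_1)}\Bigr|
    \leq2\log\frac{\theta_1}{\theta_0}.
  \end{displaymath}
  Now let $\theta_1\downarrow\theta_0$. This gives
  $\sum p^ng_n(\theta_0)=g_0(\theta_0)/(1-pw)$ for all $p<1/2$, so
  $g_n(\theta_0)=g_0(\theta_0)w^n$. As $w$ varies, we get the identity
  $g_ng_0^{n-1}=g_1^n$ at uncountably many points. It holds everywhere by
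  analyticity.

  \medskip\noindent
  \textit{Rate identically zero:} Lemma~\ref{lem:harnack} applies to every
  $p>0$, so
  \begin{displaymath}
    |\Delta(a)-\Delta(1)|\leq4\ell+|\Delta(ak_p)-\Delta(k_p)|.
  \end{displaymath}
  Since $pzk_p\preceq k_p$ and $a(0)=1$, we have
  $k_p\preceq ak_p\preceq a(1/p)k_p$. Thus the last term tends to $0$ as
  $p\to\infty$.

  \medskip\noindent
  \textit{Rate identically $w>0$:} Fix $\tau>0$, and take positive
  sequences $p_j\uparrow1/w$ and $v_j\uparrow w$ that stay below their
  limits. Write $K_j=k_{p_j}$, so that $K_j(v_j)\to\infty$.
  Lemma~\ref{lem:remote} with $v=v_j$ and $V=2$ provides
  $e_j=1+d^{(j)}\in\sE$ such that
  \begin{equation}\label{eq:ej}
    T_{\theta_0}(e_jK_j)\to\infty,\qquad
    0\leq T_{\theta_i}(a'e_j)-T_{\theta_i}(a')\leq\tau a'(2)
  \end{equation}
  for $i=0,1$ and every entire $a'\succeq0$. The series $ae_jK_j$ has
  radius of convergence greater than $w$, so Lemma~\ref{lem:harnack}
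  applies to both $ae_j$ and $e_j$. It gives
  \begin{equation}\label{eq:four}
    |\Delta(ae_j)-\Delta(e_j)|\leq4\ell+|\Delta(ae_jK_j)-\Delta(e_jK_j)|.
  \end{equation}
  It also gives $\Delta(e_jK_j)\leq\Delta(e_j)+2\ell$, which is bounded by
  \eqref{eq:ej}. Hence $T_{\theta_1}(e_jK_j)\to\infty$ as well. The
  identity $(pz)^nk_p=k_p-\sum_{i<n}(pz)^i$ and~\eqref{eq:ej} now imply,
  at both $\theta=\theta_0$ and $\theta=\theta_1$,
  \begin{displaymath}
    \frac{T_\theta(z^ne_jK_j)}{T_\theta(e_jK_j)}
    =p_j^{-n}\Bigl(1-\sum_{i<n}p_j^i\,
    \frac{T_\theta(z^ie_j)}{T_\theta(e_jK_j)}\Bigr)\longrightarrow w^n.
  \end{displaymath}
  These ratios are at most $p_1^{-n}$, and $a$ is entire. So
  $T_\theta(ae_jK_j)/T_\theta(e_jK_j)\to a(w)$ at both points, and the
  last term in~\eqref{eq:four} tends to $0$. By~\eqref{eq:ej}, the
  left-hand side of~\eqref{eq:four} tends to $|\Delta(a)-\Delta(1)|$ as
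  $\tau\to0$, uniformly in $j$. This completes the proof.
\end{proof}

\section{Operations on point processes and random measures}\label{sec:pp}

\subsection{A single operation}

\begin{definition}
  A kernel $P$ from $S$ to $\sM$ is \emph{saturated} if
  \begin{equation}\label{eq:sat}
    \bigl|m_{\kappa P}[u]-m_{P(0)}[u]\bigr|\leq4
  \end{equation}
  for every elementary compound Poisson law $\kappa$ on $S$ and every
  $u\in\bmp$.
\end{definition}

By contrast, for a branching kernel with immigration and
$\kappa=\CP(\lambda\nu)$, the difference in~\eqref{eq:sat} is a linear
function of $\lambda$. The next theorem says that there is no behaviour
in between.

\begin{theorem}\label{th:kernel}
  Let $S$ be a commutative monoid, and let $P$ be a kernel from $S$ to
  $\sM$ that maps every elementary compound Poisson law to an infinitely
  divisible law. Then $P$ is saturated, or it is branching with
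  immigration.
\end{theorem}
\begin{proof}
  Suppose that~\eqref{eq:sat} fails for $\kappa=\CP(\nu)$ and $u$. Write
  $\nu=\lambda\rho$ with $\rho$ a probability measure, and put
  $g_n(\theta)=L_{\rho^{*n}P}[\theta u]$. For
  $a=\exp\sum_jb_jz^j\in\sE_0$ we have
  \begin{displaymath}
    T_\theta(a)=a(1)L_{\kappa'P}[\theta u],\qquad
    \kappa'=\CP\Bigl(\sum_jb_j\rho^{*j}\Bigr),
  \end{displaymath}
  so~\eqref{eq:Z} holds. If $r$ were constant, the second part of
  Proposition~\ref{prop:one} with $a=e^{\lambda z}$, $\theta_0=1$ and
  $\theta_1\downarrow1$ would give~\eqref{eq:sat}, by~\eqref{eq:m}. Hence
  the first part applies, and $g_2g_0=g_1^2$. Writing $L_s=L_{P(s)}$, this
  reads
  \begin{equation}\label{eq:quad}
    L_0[\theta u]\sum_{s,s'}\nu\{s\}\nu\{s'\}L_{s+s'}[\theta u]
    =\Bigl(\sum_s\nu\{s\}L_s[\theta u]\Bigr)^2,\qquad\theta>0.
  \end{equation}

  Now fix arbitrary $s,s'\in S$ and $u'\in\bmp$. By continuity,
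  \eqref{eq:sat} still fails for $\nu+c\delta_s+c'\delta_{s'}$ and
  $u+\epsilon u'$, for all sufficiently small $c,c',\epsilon\geq0$. So
  \eqref{eq:quad} holds for these pairs too. Comparing the coefficients of
  $cc'$ shows that
  \begin{displaymath}
    L_0[\theta u+\theta'u']\,L_{s+s'}[\theta u+\theta'u']
    =L_s[\theta u+\theta'u']\,L_{s'}[\theta u+\theta'u']
  \end{displaymath}
  whenever $\theta'/\theta$ is small. Both sides are analytic in
  $(\theta,\theta')\in(0,\infty)^2$ and continuous up to the boundary, so
  the identity also holds at $(0,1)$. As $u'$ is arbitrary, this
  is~\eqref{eq:B}. Proposition~\ref{prop:split} finishes the proof.
\end{proof}

\begin{remark}
  In deriving~\eqref{eq:B}, infinite divisibility was used only
  through~\eqref{eq:Z}. So if a kernel is not saturated and
  violates~\eqref{eq:B}, then the Laplace transform of
  $\langle u,\xi\rangle$ has a zero in $\HH$ for some $u$ and some output
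  $\xi$ of an elementary compound Poisson input.
\end{remark}

\begin{example}\label{ex:gamma}
  The saturated case does occur. Let $\sX$ be a single point and
  $S=\Z_+$. Let $P(n)$ be the law of $c_n\Gamma$, where $\Gamma$ has the
  gamma law of shape $2$, $c_0=0$, and the other $c_n>0$ are arbitrary.
  Every mixture of these laws is infinitely divisible by Kristiansen's
  theorem~\cite{Kri}, but $P$ does not satisfy~\eqref{eq:B}. If $c_n=c$
  for all $n\geq1$ and $\kappa=\CP(\lambda\delta_1)$, then
  $m_{\kappa P}[1]\to2c/(1+c)$ as $\lambda\to\infty$. Hence the constant
  $4$ cannot be replaced by any number smaller than $2$.
\end{example}

\subsection{Scaling operations}

Because the constant in~\eqref{eq:sat} is universal, a kernel close to
the identity cannot be saturated. This gives our main result.

\begin{theorem}\label{th:scaling}
  Let $(P_t)$ be a Markov scaling on a space of measures $S$. The
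  following conditions are equivalent:
  \begin{enumerate}\itemsep0pt
  \item each $P_t$ maps infinitely divisible laws on $S$ to infinitely
    divisible laws on $S$;
  \item each $P_t$ maps elementary compound Poisson laws to infinitely
    divisible laws on $S$;
  \item $P_t(s)=\eta_t*Q_t(s)$, where $(Q_t)$ is a semigroup of
    measurable branching kernels on $S$, the laws $\eta_t$ are infinitely
    divisible on $S$, and $\eta_{t+t'}=(\eta_tQ_{t'})*\eta_{t'}$.
  \end{enumerate}
  Moreover, if some $P_t$ violates~\eqref{eq:B}, then for every
  sufficiently small $t>0$ there is an elementary compound Poisson law
  whose image under $P_t$ is not infinitely divisible.
\end{theorem}
\begin{proof}
  If \textit{3)} holds and $\kappa=\kappa_n^{*n}$, then
  $\kappa P_t=\eta_t*(\kappa_nQ_t)^{*n}$. So
  $\textit{3)}\Rightarrow\textit{1)}\Rightarrow\textit{2)}$.

  Choose $s\in S\setminus\{0\}$ and a continuous $u\in\bmp$ with
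  $\langle u,s\rangle=1$, and let $\kappa=\CP(11\delta_s)$. As
  $t\downarrow0$, we have $\kappa P_t\Rightarrow\kappa$ and
  $P_t(0)\Rightarrow\delta_0$, so
  \begin{displaymath}
    m_{\kappa P_t}[u]-m_{P_t(0)}[u]\longrightarrow m_\kappa[u]=11/e>4.
  \end{displaymath}
  Thus $P_t$ is not saturated for small $t$. Suppose that along some
  sequence $t_n\downarrow0$ all elementary compound Poisson laws have
  infinitely divisible images. Then Theorem~\ref{th:kernel} and
  Proposition~\ref{prop:times} give~\eqref{eq:B} for all $t$. This proves
  the last assertion.

  Now assume \textit{2)}. By the above and Proposition~\ref{prop:split},
  $P_t(s)=\eta_t*Q_t(s)$ with $\eta_t=P_t(0)$ infinitely divisible on $S$.
  Both $\eta_t$ and $P_t(s)$ are concentrated on $S$, hence so is
  $Q_t(s)$, by the definition of a space of measures. The semigroup
  property reads
  \begin{displaymath}
    \eta_{t+t'}*Q_{t+t'}(s)=\eta_{t'}*(\eta_tQ_{t'})*(Q_t(s)Q_{t'}).
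  \end{displaymath}
  Taking $s=0$ gives the relation for $\eta$. Dividing the Laplace
  functionals then gives $Q_{t+t'}=Q_tQ_{t'}$.
\end{proof}

The families $(\eta_t)$ in the theorem are the skew convolution
semigroups which describe immigration, see~\cite{Li}. If the empty
configuration stays empty there is no immigration, and we get the
following strengthening of the characterisation in~\cite{ZZ}.

\begin{corollary}
  A Markov scaling of point processes or random measures with
  $t\bullet0=0$ is distributive if and only if it preserves infinite
  divisibility.
\end{corollary}

Thinning-stable point processes are Cox processes directed by stable
random measures~\cite{DMZ}. It is enough to test a scaling on Cox inputs.

\begin{corollary}
  Let $S$ be the space of finite configurations. The conditions of
  Theorem~\ref{th:scaling} hold as soon as each $P_t$ maps the Cox
  processes directed by infinitely divisible finite random measures to
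  infinitely divisible point processes.
\end{corollary}
\begin{proof}
  Let $\Pi_\mu$ be the law of the Poisson process with intensity $\mu$.
  Theorem~\ref{th:kernel} applies to the kernel $\mu\mapsto\Pi_\mu P_t$ on
  the monoid of finite measures. The Cox process directed by
  $\CP(\lambda\delta_\mu)$ has a tilted mean proportional to $\lambda$. So,
  as in the preceding proof, this kernel is not saturated for small $t$,
  and it satisfies~\eqref{eq:B}. Taking $\mu=\sum_i\lambda_i\delta_{x_i}$,
  we find that the continuous function
  \begin{displaymath}
    (\lambda_1,\dots,\lambda_k)\mapsto\sum_{n\in\Z_+^k}
    L_{P_t(\sum_in_i\delta_{x_i})}[u]\prod_i\frac{\lambda_i^{n_i}}{n_i!}
  \end{displaymath}
  is the exponential of an affine function. Comparing coefficients
  gives~\eqref{eq:B} for $P_t$, first for small $t$ and then, by
  Proposition~\ref{prop:times}, for all $t$. For $s=\delta_x$, the proof
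  of Proposition~\ref{prop:split} uses only the Poisson inputs
  $\Pi_{n\delta_x}$. It therefore yields $Q_t(\delta_x)$, and $Q_t(s)$ is
  obtained by convolution. The rest is as in Theorem~\ref{th:scaling}.
\end{proof}

\begin{example}\label{ex:reversed}
  One initial law is not enough. Let particles arrive in pairs at the
  times of a Poisson process and die independently at unit rate. The
  stationary population size is a Poisson sum of independent
  trajectories, so it is infinitely divisible as a process. The same is
  true of its time reversal, which is again a Markov chain. The reversed
  chain jumps from $2$ to $0$ at a positive rate, which is incompatible
  with~\eqref{eq:B}. By Theorem~\ref{th:scaling}, it destroys the
  infinite divisibility of other initial laws.
\end{example}

\subsection{Randomised sums}

One could also try to generalise~\eqref{eq:stable} by merging two
configurations in a random way instead of superposing them. The next
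corollary shows that infinite divisibility does not allow this. Neither
associativity nor commutativity is assumed.

\begin{corollary}\label{cor:sum}
  Let $S$ be a space of measures, and let $P$ be a kernel from $S\times S$
  to $\sM$ with $P(s,0)=P(0,s)=\delta_s$. If $P$ maps every product of two
  elementary compound Poisson laws to an infinitely divisible law, then
  $P(s,s')=\delta_{s+s'}$ for all $s,s'$.
\end{corollary}
\begin{proof}
  Fix $s'$, and consider the kernel
  $P^\epsilon(s)=e^{-\epsilon}\sum_n\epsilon^nP(s,ns')/n!$. It satisfies
  the assumption of Theorem~\ref{th:kernel} and tends to the identity in
  total variation as $\epsilon\downarrow0$. For small $\epsilon$ it is
  therefore not saturated, and it satisfies~\eqref{eq:B}. Fix $u$, and put
  $z=e^{-\langle u,s'\rangle}$ and
  $c(s,s')=L_{P(s,s')}[u]\,e^{\langle u,s+s'\rangle}-1$. Then
  \begin{displaymath}
    L_{P^\epsilon(s)}[u]=e^{-\epsilon-\langle u,s\rangle}
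    \sum_{n\geq0}\frac{(\epsilon z)^n}{n!}\bigl(1+c(s,ns')\bigr).
  \end{displaymath}
  The terms of order $\epsilon$ in~\eqref{eq:B} show that $c$ is additive
  in its first argument. By the symmetric argument it is additive in the
  second. The sum above thus equals
  $e^{\epsilon z}(1+\epsilon z\,c(s,s'))$. Now~\eqref{eq:B} for the pair
  $(s,s)$ gives $1+2\epsilon z\,c(s,s')=(1+\epsilon z\,c(s,s'))^2$, so
  $c(s,s')=0$.
\end{proof}

\section{Operations on random vectors}\label{sec:vectors}

When the output takes both signs, its Laplace transform is no longer
available. We work with characteristic functions instead, and the
winding of their argument takes over the role of the tilted mean.

\subsection{Functions that no infinitely divisible law annihilates}

For a finite complex measure or an integrable function $\kappa$ on $\R$,
and a bounded continuous $\phi:\R\to\C$, write
\begin{displaymath}
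  \kappa\phi(x)=\int\phi(x+y)\,\kappa(dy),\qquad
  \hat\kappa(\omega)=\int e^{i\omega y}\kappa(dy),\qquad
  e^\kappa=\sum_{n\geq0}\frac{\kappa^{*n}}{n!}.
\end{displaymath}
The \emph{spectrum} $\spec\phi$ is the complement of the largest open set
$U$ such that $f\phi=0$ whenever $\hat f\in C_c^\infty(U)$. We use the
following standard facts, see~\cite[Ch.~VI]{Katz}.
\begin{itemize}\itemsep0pt
\item If $\hat\kappa$ vanishes near $\spec\phi$, then $\kappa\phi=0$.
\item The spectrum of $\kappa\phi$ lies in the support of $\hat\kappa$.
\item If $\spec\phi$ is finite, then $\phi$ is a trigonometric polynomial.
\item If $\spec\phi\subset[-\epsilon,\epsilon]$, then
  $\|\phi'\|\leq\epsilon\|\phi\|$ in the supremum norm (Bernstein's
  inequality).
\end{itemize}

\begin{proposition}\label{prop:line}
  Let $\phi:\R\to\C$ be bounded and continuous, with
  $\int\phi\,d\kappa\neq0$ for every infinitely divisible law $\kappa$ on
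  $\R$. Suppose that the argument of $\phi$ changes by more than $2\pi$ in
  absolute value across some compact interval $I$. Then
  \begin{displaymath}
    \phi(x)=ae^{i\omega x}+be^{-i\omega x}\qquad
    \text{with }\omega\neq0,\ |a|>|b|.
  \end{displaymath}
\end{proposition}
\begin{proof}
  Translates of infinitely divisible laws are infinitely divisible, so
  $\kappa\phi$ has no zeros. Fix an even Schwartz probability density $k$
  with $\hat k$ supported in $[-1,1]$, and put $k_n(x)=k(x/n)/n$.

  \medskip\noindent
  \textit{Step 1: small constants cannot be added to $\phi$.} Write
  $W(\zeta)$ for the change of the argument of a function $\zeta$ across
  $I$, and $\epsilon_q$ for the exponential law of rate $q$. For $c\geq0$,
  the measure $c\delta_0+\epsilon_q$ is a multiple of an infinitely
  divisible law; for $c>0$ its L\'evy density is
  $(e^{-qy}-e^{-q(1+1/c)y})/y$, $y>0$. Hence, for $\zeta=\kappa\phi$ with
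  $\kappa$ infinitely divisible, $\epsilon_q\zeta/\zeta$ omits
  $(-\infty,0]$, and
  \begin{equation}\label{eq:wind}
    |W(\epsilon_q\zeta)-W(\zeta)|\leq2\pi.
  \end{equation}
  Call a function \emph{attainable} if it is a locally uniform limit of a
  uniformly bounded sequence of positive multiples of such $\kappa\phi$.
  Inequality~\eqref{eq:wind} extends to attainable $\zeta$, provided that
  $\zeta$ and $\epsilon_q\zeta$ have no zeros in $I$.

  Let $\zeta=\phi+c$ be attainable, with $c\in\C$ so small that $\zeta$
  has no zeros in $I$ and $|W(\zeta)|>2\pi$. Since
  $(\epsilon_q\zeta)'=q(\epsilon_q\zeta-\zeta)$, every limit point of
  $\epsilon_q\zeta$ on $I$ as $q\to0$ is a constant. A non-zero constant
  would contradict~\eqref{eq:wind}. So $\epsilon_q\phi+c\to0$ on $I$. This
  applies to $c=0$, and therefore it cannot apply to any other $c$. Thus
  $\phi+c$ is not attainable for small $c\neq0$.

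  \medskip\noindent
  \textit{Step 2: $0\notin\spec\phi$.} Suppose otherwise. For each $n$,
  choose $f$ with $f\phi\neq0$ and with $\hat f$ smooth and compactly
  supported in $\{\hat k_n>1/2\}$. Then
  $f\phi=(f*e^{-\lambda k_n})(e^{\lambda k_n}\phi)$, and
  $f*e^{-\lambda k_n}\to0$ in the Schwartz space as $\lambda\to\infty$. So
  $\|e^{\lambda k_n}\phi\|\to\infty$.

  Fix $0<\delta\leq1/4$. By continuity in $\lambda$, we can choose
  $\lambda_n>0$ such that $R_n=e^{\lambda_nk_{n^2}}\phi-\phi$ has norm
  $\delta$. Bernstein's inequality gives $\|R_n'\|\leq\delta/n^2$, so
  $\|k_nR_n-R_n\|\to0$. For large $n$, one of the two functions $\phi$ and
  $\phi+R_n$, call it $\zeta_n$, therefore satisfies
  \begin{displaymath}
    M_n:=\|k_n\zeta_n\|\geq\delta/3.
  \end{displaymath}
  Along a subsequence, $\zeta_n\to\phi+c_0$ locally uniformly, with a
  constant $|c_0|\leq\delta$.

  If $c_0=0$, choose $y_n$ with $|k_n\zeta_n(y_n)|\geq M_n/2$. Put
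  $\rho_n=k_n*\delta_{y_n}$ and $U_n=e^{\delta\rho_n}\zeta_n-\zeta_n$.
  Since $\|\rho_n^{*j}\zeta_n\|\leq M_n$ for $j\geq1$,
  \begin{displaymath}
    \|U_n\|\leq2\delta M_n\leq2\delta(\|\phi\|+\delta),\qquad
    |U_n(0)|\geq(\delta/2-\delta^2)M_n\geq\delta^2/12.
  \end{displaymath}
  Also $\spec U_n\subset[-1/n,1/n]$. So along a further subsequence,
  $e^{\delta\rho_n}\zeta_n\to\phi+c_1$ with
  $0<|c_1|\leq2\delta(\|\phi\|+\delta)$. Whether or not $c_0=0$, we have
  found an attainable function $\phi+c$ with $0\neq c=O(\delta)$. For
  small $\delta$ this contradicts Step~1.

  \medskip\noindent
  \textit{Step 3: signed L\'evy measures become admissible.} Choose
  $\delta>0$ with $\spec\phi\cap[-\delta,\delta]=\emptyset$, and let
  $\gamma$ be the standard Gaussian density. Any real Schwartz function
  $f$ satisfies $|f|\leq g$, where $g$ is a large multiple of the
  convolution of $k_n$ with the Cauchy density, $n>1/\delta$. Since
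  $g\phi=0$,
  \begin{equation}\label{eq:signed}
    (\gamma*e^f)\phi(0)=(\gamma*e^{f+g})\phi(0)\neq0.
  \end{equation}
  Let $\sB$ be the algebra of smooth complex functions on $\R$ that are
  bounded together with all their derivatives. Fix $\chi\in\sB$ equal to
  $0$ on $(-\infty,\delta/2]$ and to $1$ on $[\delta,\infty)$. For
  $h\in\sB$, let $f_h$ be the Schwartz function with
  $\hat f_h=\hat\gamma\chi h$, and define
  \begin{displaymath}
    \Phi_+(h)=\int f_h\phi\,dx,\qquad\Phi_-(h)=\int f_h\bar\phi\,dx,\qquad
    F(h)=\Phi_+(e^h)+\overline{\Phi_-(e^h)},
  \end{displaymath}
  where $e^h$ is the pointwise exponential. If
  $h\in C_c^\infty(0,\infty)$, take the real $f$ with $\hat f=h$ on
  $(0,\infty)$. The Fourier transforms of $\gamma*e^f$ and of
  $2\re f_{e^h}$ agree outside $(-\delta,\delta)$. So $F(h)\neq0$
  by~\eqref{eq:signed}.

  Let $\chi_n\in C_c^\infty(0,\infty)$ equal $1$ on $[\delta/2,n]$, with
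  each derivative bounded uniformly in $n$. Because of the factor
  $\hat\gamma$, we have $F(\chi_nh)\to F(h)$ uniformly on bounded subsets
  of any finite-dimensional subspace of $\sB$. A zero at which a map into
  $\C$ is a submersion persists under small continuous perturbations.
  Hence the restriction of $F$ to such a subspace has no zero of this
  kind.

  \medskip\noindent
  \textit{Step 4: the spectrum has at most two points.} Since $F(0)\neq0$,
  we may assume that $\Phi_+(1)\neq0$, after replacing $\phi$ by
  $\bar\phi$ if necessary. For $h\in\sB$, consider the entire function
  $A(z)=\Phi_+(e^{zh})$ and the meromorphic function
  $R(z)=\Phi_-(e^{zh})/A(z)$. For real $\vartheta$ and $A(z)\neq0$,
  \begin{displaymath}
    F(zh+i\vartheta)=e^{-i\vartheta}\overline{A(z)}
    \Bigl(e^{2i\vartheta}\frac{A(z)}{\overline{A(z)}}+\overline{R(z)}\Bigr).
  \end{displaymath}
  If $R$ is not constant, it takes all but at most two values on the unit
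  circle, by Picard's theorem. So there is $z_0$ with $|R(z_0)|=1$,
  $R'(z_0)\neq0$ and $A(z_0)\neq0$. For a suitable $\vartheta$, the bracket
  vanishes at $(z_0,\vartheta)$. It is a submersion there: $\vartheta$
  moves the first term along the unit circle, while $z$ changes the
  modulus of the second. This contradicts Step~3. Hence $R$ is constant,
  and differentiation at $z=0$ gives $\Phi_-=R(0)\Phi_+$, where $R(0)$
  does not depend on $h$.

  Now let $h\in C_c^\infty(0,\infty)$. A zero of $A$ would be a zero of
  $F(zh)$, so $A$ has none. It is of exponential type, and thus
  $A(z)=A(0)e^{cz}$; this is the classical argument
  of~\cite{Gleason,KZ}. Therefore $\Phi_+(h^2)\Phi_+(1)=\Phi_+(h)^2$. By
  polarisation, $\Phi_+(h)\Phi_+(h')=0$ whenever $hh'=0$, so the
  distribution $\Phi_+$ on $(0,\infty)$ is supported by at most one point.
  The supports of $\Phi_+$ and $\Phi_-$ are the positive parts of
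  $\spec\phi$ and $-\spec\phi$. Thus $\spec\phi\subset\{\omega,-\omega\}$,
  and $\phi=ae^{i\omega x}+be^{-i\omega x}$. As $\phi$ has no zeros,
  $|a|\neq|b|$, and the sign of $\omega$ can be chosen so that $|a|>|b|$.
\end{proof}

\subsection{Affine and Ornstein--Uhlenbeck processes}

Let $C\neq\{0\}$ be a closed convex cone in $\R^d$. If an infinitely
divisible law on $\R^d$ is concentrated on $C$, so are its convolution
roots, because $nx$ lies in the support of $\kappa^{*n}$ whenever $x$
lies in the support of $\kappa$. In particular, each $\delta_x$ with
$x\in C$ is infinitely divisible on $C$.

Let $P$ be a weakly continuous kernel from $C$ to $\R^{d'}$ that preserves
infinite divisibility. The characteristic function $\hat P(x,\xi)$ of
$P(x)$ has a unique logarithm $\psi(x,\xi)$ which is continuous in $\xi$
and vanishes at $\xi=0$. Weak convergence implies locally uniform
convergence of these logarithms~\cite[Lemmas~7.6 and~7.7]{Sato}, so $\psi$
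is jointly continuous.

\begin{theorem}\label{th:vector}
  Let $P$ be as above, and let $C$ contain the line $\R e$. If
  \begin{equation}\label{eq:winding}
    |\im\psi(se,\xi)-\im\psi(s'e,\xi)|>2\pi
  \end{equation}
  for some $s,s'\in\R$ and $\xi\in\R^{d'}$, then $P$
  satisfies~\eqref{eq:B}.
\end{theorem}
\begin{proof}
  \textit{Step 1: along the line, $P$ acts by translation.}
  Inequality~\eqref{eq:winding} holds for an open set of $\xi$. For these
  $\xi$, Proposition~\ref{prop:line} applied to $s\mapsto\hat P(se,\xi)$
  shows that $\psi(se,\xi)-is\omega(\xi)$ is bounded in $s$ for some real
  $\omega(\xi)\neq0$. The L\'evy--Khintchine formula and the
  Cauchy--Schwarz inequality give
  \begin{displaymath}
    |\psi(x,\xi+\xi')-\psi(x,\xi)-\psi(x,\xi')|
    \leq2\sqrt{\re\psi(x,\xi)\re\psi(x,\xi')}.
  \end{displaymath}
  Also $\psi(x,-\xi)=\overline{\psi(x,\xi)}$. So the set of $\xi$ for which
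  $\psi(se,\xi)-is\omega(\xi)$ is bounded for some real $\omega(\xi)$ is a
  group, on which $\omega$ is additive. Having an interior point, this
  group is $\R^{d'}$. As $\omega$ is measurable,
  $\omega(\xi)=\langle v,\xi\rangle$ for some $v\neq0$.
  Proposition~\ref{prop:line} now applies whenever
  $\langle v,\xi\rangle\neq0$, and gives
  \begin{displaymath}
    \hat P(se,\xi)=a(\xi)e^{is\langle v,\xi\rangle}
    +b(\xi)e^{-is\langle v,\xi\rangle},\qquad|a(\xi)|>|b(\xi)|.
  \end{displaymath}

  Average the laws $P(se)*\delta_{-sv}$ and $P(se)*\delta_{sv}$ over
  $s\in[-n,n]$. As $n\to\infty$, the characteristic functions of the
  averages converge almost everywhere to $a$ and $b$. So vague limit
  points $\alpha$ and $\beta$ of the averages satisfy $\hat\alpha=a$ and
  $\hat\beta=b$ almost everywhere, and
  \begin{displaymath}
    P(se)=\alpha*\delta_{sv}+\beta*\delta_{-sv}.
  \end{displaymath}
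  Rescale by $1/s$ and let $s\to\infty$. The limit
  $\|\alpha\|\delta_v+\|\beta\|\delta_{-v}$ is infinitely divisible, so one
  of the two masses is zero. Since $|a|>|b|$, it is $\|\beta\|$. Hence
  $P(se)=P(0)*\delta_{sv}$.

  \medskip\noindent
  \textit{Step 2: the same holds on parallel lines.} For $x\in C$, the
  kernel
  \begin{displaymath}
    P^\lambda(s)=e^{-\lambda}\sum_{n\geq0}\frac{\lambda^n}{n!}P(nx+se),
    \qquad s\in\R,
  \end{displaymath}
  is weakly continuous and preserves infinite divisibility. It tends to
  $P(se)$ in total variation as $\lambda\downarrow0$, uniformly in $s$, so
  it satisfies~\eqref{eq:winding} for small $\lambda$. By Step~1,
  $P^\lambda(s)=P^\lambda(0)*\delta_{sv_\lambda}$ for some $v_\lambda$. The
  term $n=0$ shows that
  $P^\lambda(0)*\delta_{s(v_\lambda-v)}\geq e^{-\lambda}P(0)$ for all $s$,
  which forces $v_\lambda=v$. Comparing the terms of order $\lambda$, we
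  get $P(x+se)=P(x)*\delta_{sv}$.

  \medskip\noindent
  \textit{Step 3: conclusion.} Let $x,y\in C$ and
  $\langle v,\xi\rangle\neq0$. By Step~2, the characteristic function at
  $\xi$ of the image of
  $\CP(\lambda\delta_{x+se}+\lambda'\delta_{y+s'e})$ is
  $e^{-\lambda-\lambda'}G(z,z')$, where
  \begin{displaymath}
    G(z,z')=\sum_{m,n\geq0}\frac{z^mz'^n}{m!\,n!}\hat P(mx+ny,\xi),\qquad
    z=\lambda e^{is\langle v,\xi\rangle},\quad
    z'=\lambda'e^{is'\langle v,\xi\rangle}.
  \end{displaymath}
  Every point of $\C^2$ is of this form, so the entire function $G$ has no
  zeros. Since $|G|\leq e^{|z|+|z'|}$, its logarithm is affine. Comparing
  coefficients gives
  $\hat P(x+y,\xi)\hat P(0,\xi)=\hat P(x,\xi)\hat P(y,\xi)$, and this
  extends to all $\xi$ by continuity.
\end{proof}

\begin{theorem}\label{th:cone}
  Let $(P_t)$ be a Markov scaling on $C$ such that each $P_t$ is weakly
  continuous. Then every $P_t$ preserves infinite divisibility if and only
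  if all the laws $P_t(x)$ are infinitely divisible and the process is
  affine, that is,
  \begin{equation}\label{eq:affine}
    \hat P_t(x,\xi)=\exp\{A_t(\xi)+\langle x,B_t(\xi)\rangle\},
    \qquad x\in C,\ \xi\in\R^d,
  \end{equation}
  for some functions $A_t$ and $B_t$ with values in $\C$ and $\C^d$. If
  $C=\R^d$, this means that $P_t(x)=\eta_t*\delta_{e^{tM}x}$ for a matrix
  $M$ and infinitely divisible laws $\eta_t$.
\end{theorem}
\begin{proof}
  \textit{Sufficiency:} Formula~\eqref{eq:affine} implies~\eqref{eq:B}, so
  $x\mapsto\psi_t(x,\xi)-\psi_t(0,\xi)$ is additive and equals
  $\lim_n\psi_t(nx,\xi)/n$. By L\'evy's continuity theorem, its exponential
  is the characteristic function of a law $Q_t(x)$. The kernel $Q_t$ is
  branching and $P_t(x)=P_t(0)*Q_t(x)$. So $P_t$ preserves infinite
  divisibility, as in Theorem~\ref{th:scaling}.

  \textit{Necessity:} Each $P_t(x)=\delta_xP_t$ is infinitely divisible.
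  If $C$ contains a line $\R e$, then
  $\psi_t(se,\xi)\to is\langle e,\xi\rangle$ as $t\downarrow0$, so
  Theorem~\ref{th:vector} gives~\eqref{eq:B} for small $t$. Otherwise the
  dual cone contains a basis. In the corresponding coordinates
  $C\subset\R_+^d$, and $\R_+^d$ is the space $\sM$ for
  $\sX=\{1,\dots,d\}$. As in the proof of Theorem~\ref{th:scaling}, $P_t$
  is not saturated for small $t$, and Theorem~\ref{th:kernel} again
  gives~\eqref{eq:B}. By Proposition~\ref{prop:times}, \eqref{eq:B} holds
  for all $t$. So $\psi_t(x,\xi)-\psi_t(0,\xi)$ is additive and continuous
  in $x\in C$, hence linear, and this is~\eqref{eq:affine}.

  If $C=\R^d$, then $Q_t(x)*Q_t(-x)=\delta_0$. Thus $Q_t(x)=\delta_{M_tx}$
  for a matrix $M_t$. These matrices form a semigroup that tends to the
  identity as $t\downarrow0$, so $M_t=e^{tM}$.
\end{proof}

On the state space $\R_+^m\times\R^n$, the conservative affine processes
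of~\cite{DFS} all have infinitely divisible transition laws. There
Theorem~\ref{th:cone} characterises the whole class. For $C=\R^d$ and
$t\bullet0=0$, it leaves only the operator scalings $x\mapsto t^{-M}x$
of~\cite{Sharpe}.

\section{Discussion}

The theories of stability for random vectors, random measures and point
processes use three different scalings: linear maps, continuous-state
branching and branching particle systems. We have shown that a single
qualitative requirement, that infinitely divisible laws remain infinitely
divisible, produces all three, up to immigration. For point processes and
random measures it also determines the sum. Within Markov scalings, the
framework of~\cite{ZZ} therefore cannot be enlarged to interacting
particles without giving up this property. We have not considered the
separate problem, raised in~\cite{ZZ}, of describing the stable laws of a
given branching operation.

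Some questions about preservers remain open here. The best constant
in~\eqref{eq:sat} lies between $2$ and $4$. Example~\ref{ex:gamma}
suggests that the saturated kernels have no simple description, as they
include every kernel with values in a convex set of infinitely divisible
laws. We also do not know whether, for a semigroup on configurations, it
suffices to test Poisson inputs alone. Our proof needs geometric
mixtures, and these are lost under that restriction.

\end{document}
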